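# Collapses and revivals of matter waves at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose–Einstein condensate placed on one of two coupled sites oscillates, and the oscillation collapses and later revives. For the two site Bose–Hubbard model with $N$ particles, explicit formulas for this effect have been available as truncated expansions without error bounds. Here the difference in occupation of the sites is found in closed form for every fixed coupling $u$ other than the self-trapping threshold $u=2$, with no expansion in $u$. The formula includes the phase of the rapid oscillation. Its error is proved to be $O(N^{-1/2+\varepsilon})$ over any fixed number of revivals. At the threshold a different formula is proved. There the oscillation decays through a train of broadening pulses to a plateau of height close to $\pi/(2\ln N)$, and it does not revive within any time polynomial in $N$.

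---

A wave made of many discrete frequencies loses its shape as the components dephase, and regains it when they come back into step. Familiar examples are the self-imaging of a grating [1] and the inversion of an atom in a cavity [2]. For interacting matter waves the effect was observed in optical lattices [3].

The simplest many-body setting is a condensate in a double well, described by the two site Bose–Hubbard (BH) model [4] and realized in bosonic Josephson junctions [5]. If all particles start on one site, the mean field solution is a Jacobi elliptic function [6]. It transfers the whole population for coupling $u<2$ and is self-trapped for $u>2$. In both cases it is periodic, so the collapses and revivals require the quantum theory.

Veksler and Fishman [7,8] expressed the difference in occupation as a sum of Gaussian peaks, for $u<1$ and to second order in $u$. Their envelope agrees well with numerical results. As they report, the phase goes wrong at the revivals, and the formula does not apply once the peaks overlap. Simon and Strunz [9] had earlier used Poisson summation to obtain a double sum over harmonics and revivals, which includes fractional revivals. Their coefficients are truncated series in the excitation energy, the form of the matrix elements is assumed, and self-trapping is excluded. Later work treated weak coupling by stochastic calculus [10] and self-trapped revivals by semiclassical trajectories [11]. Rigorous studies of revivals in one dimensional potentials [12,13] concern the return probability. Near the threshold, the time averaged imbalance was estimated heuristically by averaging over initial fluctuations [14]. For a state placed on the saddle point, the truncated Wigner approximation gives trains of pulses and a $1/\ln N$ law [15]. That approximation cannot decide whether revivals occur.

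This communication has two results. The first, Eqs. (20)–(22), is an explicit formula for every fixed $u\ne2$. It has the structure found in [9], but its amplitudes, times and phases are exact in $u$, and its error is bounded. The second, Eqs. (23) and (24), holds at the threshold and shows that the revivals are absent there. To our knowledge these are the first formulas for this quantity that are proved to become exact as $N\to\infty$ on the time scale of the revivals. The proofs use the regular and singular Bohr–Sommerfeld theorems and van der Corput's estimate, each stated where it is needed.

The model is defined by

$$
H_{BH}=-J\,(a_1^\dagger a_2+a_2^\dagger a_1)+U\,[n_1(n_1-1)+n_2(n_2-1)],\tag{1}
$$

with $n_1+n_2=N$, $J>0$ and $u=UN/J>0$. Let $\mathbf S$ be the spin $j=N/2$ with $S_+=a_1^\dagger a_2$ and $S_z=(n_1-n_2)/2$. Up to a constant $H_{BH}=2JH$, where

$$
H=-S_x+gS_z^2,\qquad g=\frac uN .\tag{2}
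$$

We use the time $\tau=2Jt$ and the parameters

$$
L=\frac{N+1}{2},\qquad k=gL=\frac u2\Big(1+\frac1N\Big).
$$

Let $\psi_\pm$ be the states with $S_z=\pm j$, and let $\psi(\tau)=e^{-iH\tau}\psi_+$. The mean energy is $\bar E=gj^2=Lk+O(1)$. With $Z=S_z/j$, the normalized difference in occupation is $\Delta=\frac12\langle\psi(\tau)|Z|\psi(\tau)\rangle$, as in [7].

Two cases are treated together:

- In the *regular case* $u\neq2$ is fixed, and we set $\delta=N^{-1/2}$.
- In the *threshold case* $u=2+2\gamma/\sqrt N$ with $\gamma$ fixed, and we set $\delta=N^{-1/4}$.

Fix a small $\varepsilon>0$. We write $\tilde O(X)$ for $O(X)$ times a fixed power of $N^\varepsilon$, and call a quantity *negligible* if it is $O(N^{-p})$ for every $p$. Constants never depend on $N$ or on time.

We begin with the classical motion. A unit vector $\mathbf r=(r_x,r_y,z)$ with energy $\mathcal E=-r_x+kz^2$ obeys $\dot z^2=1-z^2-(kz^2-\mathcal E)^2$. Its period is

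$$
T(\mathcal E)=\begin{cases}4\mathbf K(\sqrt\mu)/\sqrt R,&\mathcal E<1,\\[2pt] 2\mathbf K(1/\sqrt\mu)/\sqrt{R\mu},&\mathcal E>1,\end{cases}\qquad R=\sqrt{1+4k^2-4k\mathcal E},\quad \mu=\frac{4k^2-(R-1)^2}{4R}.\tag{3}
$$

For $\mathcal E>1$ there are two mirror-image orbits. Let $2\pi a(\mathcal E)$ be the area of one connected component of the part of the sphere with energy above $\mathcal E$, so that $da/d\mathcal E=-T/2\pi$.

The orbit through the north pole has $\mathcal E=k$. We denote its action by $a_0$ and write $z(\tau)=\sum_l z_le^{il\omega\tau}$. Let $\kappa=\min(k,1/k)$ and $\kappa'=\sqrt{1-\kappa^2}$. Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $\kappa$, and $\mathbf K'=\mathbf K(\kappa')$. Then

$$
\begin{array}{c|c|c}
 & u<2 & u>2\\ \hline
z(\tau) & \operatorname{cn}(\tau,\kappa) & \operatorname{dn}(k\tau,\kappa)\\[3pt]
\omega & \pi/(2\mathbf K) & \pi k/\mathbf K\\[3pt]
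z_l & \dfrac{\pi}{2k\mathbf K}\operatorname{sech}\dfrac{\pi l\mathbf K'}{2\mathbf K}\ \ (l\text{ odd}),\quad 0\ \ (l\text{ even}) & \dfrac{\pi}{2\mathbf K}\operatorname{sech}\dfrac{\pi l\mathbf K'}{\mathbf K}\\[8pt]
a_0 & 1-2(\mathbf E-\kappa'^2\mathbf K)/(\pi k) & \tfrac12-\mathbf E/\pi\\[3pt]
Q & \mathbf E/(\kappa'^2\mathbf K) & 1-\mathbf E/(\kappa'^2\mathbf K)
\end{array}\tag{4}
$$

The first three rows are standard [6,16]. For the fourth, the region with energy above $k$ is $\cos\varphi<-k\sin\Theta$ in polar angles, and its area follows from one integration by parts. The last row defines $Q$, which has the sign of $2-u$.

We also need the frequency $\Omega=2\pi/T$ as a function of $a$. Both lines of (3) have the form $R^{-1/2}F(\mu)$, where $\mu(1-\mu)F''+(1-2\mu)F'=F/4$. At $\mathcal E=k$ we have $1+2\mu F'/F=Q$. The values and first two energy derivatives there are $(1,-2k,-4k^2)$ for $R$ and $(k^2,2k^3,12k^4-2k^2)$ for $\mu$. The chain rule gives $T'/T=kQ$ and

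$$
B\equiv\frac{T''}{T}-3\frac{T'^2}{T^2}=\frac{1-2k^2-(1-7k^2+4k^4)Q}{1-k^2}-3k^2Q^2.\tag{5}
$$

Since $d/da=-\Omega\,d/d\mathcal E$,

$$
\Omega(a_0)=\omega,\qquad\Omega'(a_0)=k\omega^2Q,\qquad\Omega''(a_0)=-\omega^3B.\tag{6}
$$

Next we find the spectrum. WKB rules for this model are well known [17]. To control their errors we use the exact mapping of a spin to a particle in a potential [18]. The matrix of $H$ is tridiagonal, irreducible and symmetric under exchange of the sites. Its levels are therefore simple and alternate in parity.

On the span of the functions $e^{Mq}$, $M=-j,\dots,j$, the spin is represented by $S_z=\partial_q$ and $S_x=j\cosh q-\sinh q\,\partial_q$. Reverse the sign of $S_x$ by a rotation, and multiply the functions by $e^{-\cosh q/(2g)}$. Then $-H/L$ becomes

$$
-k\hbar^2\partial_q^2+V(q),\qquad V(q)=\frac{\sinh^2q}{4k}-\cosh q,\qquad\hbar=\frac1L.\tag{7}
$$

This produces $N+1$ square integrable eigenfunctions, each with at most $N$ zeros. By Sturm's theorem they are the lowest $N+1$ eigenfunctions of (7).

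At energy $-\mathcal E$ the variable $v=\cosh q$ obeys $\dot v^2=(v^2-1)[R^2-(v-2k)^2]$, which gives the period (3) again. The enclosed areas in the two pictures vanish at the same maximal $\mathcal E$. Hence the action of (7) is also $a(\mathcal E)$.

The regular Bohr–Sommerfeld theorem [19] applies to a smooth confining potential and a compact energy interval free of critical values. It states that, up to $O(\hbar^\infty)$ and with multiplicity, the eigenvalues solve $a+\hbar^2a_2+\hbar^4a_4+\dots=(n+\frac12)\hbar$. There is one such equation for each closed orbit, and the coefficients are smooth functions of energy. In the regular case the levels near $\bar E$ are thus

$$
E_n=L\,\mathcal E\Big(\frac{n+1/2}{L}\Big)+\frac1L\,\mathcal E_2\Big(\frac{n+1/2}{L}\Big)+O(N^{-2}),\tag{8}
$$

where $\mathcal E(a)$ is the inverse of $a(\mathcal E)$ and $\mathcal E_2$ is smooth. Each $n$ labels one level for $u<2$ and a doublet for $u>2$.

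In the threshold case the energy is near the top of the barrier of $V$, at $\mathcal E=1$. The singular Bohr–Sommerfeld theorem of Colin de Verdière and Parisse [20] covers a smooth even double well with a nondegenerate maximum. It states that the eigenvalues near the top are, in the same sense, the solutions of

$$
\Phi\pm\arctan e^{\pi\eta/\hbar}\in2\pi\mathbb Z,\qquad
\Phi=-\frac{\mathcal A}{\hbar}+\frac\pi2+\frac\eta\hbar\ln\hbar+\arg\Gamma\Big(\frac12+\frac{i\eta}\hbar\Big).\tag{9}
$$

Here $\eta$ and $\mathcal A$ have asymptotic expansions in $\hbar$ whose coefficients are smooth across the top. The leading term $\eta_0$ has a simple zero at the top and is positive above it. The combination $\mathcal A_0-\eta_0\ln|\eta_0|+\eta_0$ is the phase space area enclosed in $q>0$. Both theorems hold locally uniformly in a smooth parameter, here $k$. The growth of $V$ at infinity is immaterial, because changing $V$ far from the allowed region moves these eigenvalues by exponentially small amounts.

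Put $\xi=E-L$ and take $\frac12N^{1/4}\le|\xi|\le2N^{1/2+\varepsilon}$. Up to negligible errors, (9) gives single levels at $\Phi\in\frac\pi2+\pi\mathbb Z$ for $\xi<0$, and doublets at $\Phi\in2\pi\mathbb Z$ for $\xi>0$. By Stirling's series, $d\Phi/dE$ equals $T/2$ for $\xi<0$ and $T$ for $\xi>0$, up to $\tilde O(1/|\xi|)$. By (3), each of these times has the form $-f_1\ln|\mathcal E-1|+f_2$, with smooth coefficients that equal $1$ and $\ln8$ at $\mathcal E=k=1$. Therefore

$$
\frac{d\Phi}{dE}=\theta(E)+\tilde O\Big(\frac1{|\xi|}\Big),\qquad\theta(E)=\ln\frac{4N}{|\xi|}.\tag{10}
$$

All the expansions used may be differentiated, and each derivative of the remainder gains a factor $1/|\xi|$.

The two cases can now be described together. Call an eigenstate $|\alpha\rangle$ *relevant* if $|E_\alpha-\bar E|\le N^{1/2+\varepsilon}$ and, in the threshold case, also $|\xi_\alpha|\ge N^{1/4}$. There are $\tilde O(N^{1/2})$ relevant states. In the regular case set $\theta_\alpha=\pi/\omega$ for $u<2$ and $\theta_\alpha=2\pi/\omega$ for $u>2$. In the threshold case set $\theta_\alpha=\theta(E_\alpha)$. By (8) and (10), the neighbors of a relevant level form a ladder,

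$$
E_\alpha-E_{\alpha'}=\frac{\pi\nu}{\theta_\alpha}+\tilde O(\delta),\qquad\nu\in\mathbb Z,\quad|\nu|\le N^\varepsilon.\tag{11}
$$

Levels of the same parity as $\alpha$ take each even $\nu$ once. Levels of opposite parity take each odd $\nu$ once if $E_\alpha<L$, and each even $\nu$ once if $E_\alpha>L$.

It remains to find the overlaps with the initial state and the matrix elements of $Z$. Because of (11), both can be read off from the motion during about one classical period, so no eigenfunctions need to be computed. We control that motion by counting the particles outside the condensate, as in derivations of mean field dynamics [21]. At the threshold the precise growth rate matters, and we derive it here.

Let $\dot{\mathbf r}=\mathbf b\times\mathbf r$, with $\mathbf b=-\mathbf e_x+ur_z\mathbf e_z$ and $\mathbf r(0)=\mathbf e_z$. Define

$$
D(s)=\frac{|\mathbf S-j\mathbf r(s)|^2}{j}=2j+1-2\,\mathbf r(s)\cdot\mathbf S .
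$$

Its eigenvalues are $d=1,3,5,\dots$, and $D(0)\psi_+=\psi_+$. Put $X=S_z-jr_z$ and $W=(\mathbf e_z\times\mathbf r)\cdot(\mathbf S-j\mathbf r)$. Up to a scalar, $H=\mathbf b\cdot\mathbf S+gX^2$. The first term cancels the explicit time dependence of $D$, so in the state $\psi(s)$

$$
\frac{d}{ds}\langle D^p\rangle=\langle i[gX^2,D^p]\rangle .
$$

For $p=1$ the commutator is $G=2g(XW+WX)$. The operators $X$ and $W$ are components of $\mathbf S-j\mathbf r$ along orthogonal vectors of length at most one. Hence $\pm G\le2g(X^2+W^2)\le uD$.

In the eigenbasis of $D$, the elements $G_{dd'}$ are $O(d)$ and vanish for $|d-d'|>4$. For general $p$ they are multiplied by $(d^p-d'^p)/(d-d')=p(dd')^{(p-1)/2}+O(d^{p-2})$. It follows that $|d\langle D^p\rangle/ds|\le pu\langle D^p\rangle+C_p\langle D^{p-1}\rangle$, and by induction

$$
\langle D^p\rangle\le C_p\,e^{pu|s|}.\tag{12}
$$

The same orthogonality shows that classical trajectories with couplings $u$ and $u'$ obey $\frac{d}{ds}|\mathbf r-\mathbf r'|\le\frac u2|\mathbf r-\mathbf r'|+|u-u'|$. We take $u'=2k$ in the regular case and $u'=2$ in the threshold case. Accordingly $z(s)$ will denote the function in (4) in the first case and $\operatorname{sech}s$ in the second. Then (12) with $p=1$ gives

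$$
\|(Z-z(s))\,\psi(s)\|\le CN^{-1/2}e^{u|s|/2}.\tag{13}
$$

Let $\rho_\pm=|\mathbf r(s)\mp\mathbf e_z|$. In the state $\psi_\pm$ the variable $(D-1)/2$ is binomial with mean $N\rho_\pm^2/4$. Split the spectrum of this variable at half the mean. Chernoff's bound for $\psi_\pm$ on the lower part, and (12) for $\psi(s)$ on the upper part, give for every $p$

$$
|\langle\psi_\pm|\psi(s)\rangle|\le C_p\Big(\frac{e^{u|s|}}{N\rho_\pm^2}\Big)^p.\tag{14}
$$

We use this in the window $|s|\le0.6\,\theta_\alpha$, with $\alpha$ relevant. There $e^{u|s|}$ is bounded in the regular case, and it is $O(N^{0.9})$ in the threshold case. Also $\rho_-\ge c$ and $\rho_+\ge c\min(|s|,1)$ for some $c>0$. Both overlaps are therefore negligible, except for $\langle\psi_+|\psi(s)\rangle$ at $|s|\le N^{-1/2+\varepsilon}$.

For those short times write $H-\bar E=-S_x-g(j^2-S_z^2)$. In the state $e^{iS_xs}\psi_+$ the variable $j-S_z$ is binomial with mean $N\sin^2(s/2)$, so the second term applied to this state has norm $O(1+Ns^2)$. Duhamel's formula gives

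$$
e^{i\bar Es}\langle\psi_+|\psi(s)\rangle=\cos^N(s/2)+\tilde O(N^{-1/2})=e^{-Ns^2/8}+\tilde O(N^{-1/2}).
$$

Now expand the initial state as $\psi_+=\sum_\alpha c_\alpha|\alpha\rangle$, with $c_\alpha\ge0$. By (14), the integral of $|\langle\psi_+|\psi(s)\rangle|$ over a small fixed interval around $s=0$ is $O(N^{-1/2})$. Testing the energy distribution with a Fejér kernel then shows that *every energy interval of unit length carries weight $\sum c_\alpha^2=O(N^{-1/2})$*.

Choose a smooth function $\chi$, supported in $[-0.6,0.6]$, whose integer translates sum to one. Its Fourier transform satisfies $\hat\chi(2\pi m)=\delta_{m0}$. For a relevant state of parity $\pm$,

$$
\sum_{\alpha'\text{ of parity }\pm}c_{\alpha'}^2\,\hat\chi\big(\theta_\alpha(E_{\alpha'}-E_\alpha)\big)=\frac1{2\theta_\alpha}\int\chi\Big(\frac s{\theta_\alpha}\Big)e^{iE_\alpha s}\langle\psi_+\pm\psi_-|\psi(s)\rangle\,ds.\tag{15}
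$$

By (11), the weight bound and the rapid decay of $\hat\chi$, the left side is $c_\alpha^2+\tilde O(\delta N^{-1/2})$. The right side is a Gaussian integral up to $\tilde O(1/N)$. Hence

$$
c_\alpha^2=\frac\pi{\theta_\alpha}P(E_\alpha)+\tilde O(\delta N^{-1/2}),\qquad P(E)=\sqrt{\frac2{\pi N}}\;e^{-2(E-\bar E)^2/N}.\tag{16}
$$

For the matrix elements write $2\Delta=\sum_\alpha c_\alpha Y_\alpha(\tau)$, where

$$
Y_\alpha(s)=\langle\alpha|e^{iHs}Z|\psi(s)\rangle=\sum_{\alpha'}Z_{\alpha\alpha'}c_{\alpha'}e^{i(E_\alpha-E_{\alpha'})s}.
$$

Only states of opposite parity are coupled. Three groups of terms can be discarded at all times:

1. Repeated commutators of $H$ with $Z$ are polynomials in $\mathbf S/j$ with bounded coefficients. Thus $|Z_{\alpha\alpha'}|\le C_p|E_\alpha-E_{\alpha'}|^{-p}$, and partners outside the ladder (11) are negligible.
2. In the basis of $S_z$, the entries of $H-\bar E$ within $p$ steps of $\psi_+$ are $O(\sqrt N)$. Thus $\|(H-\bar E)^p\psi_+\|\le C_pN^{p/2}$, and levels with $|E_\alpha-\bar E|>N^{1/2+\varepsilon}$ are negligible.
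3. In the threshold case the band $|\xi|<N^{1/4}$ couples only to $|\xi|<2N^{1/4}$, up to negligible terms. Since $\|Z\|=1$, it contributes at most the weight of the larger band, which is $O(\delta)$.

For relevant $\alpha$, multiply $Y_\alpha(s)$ by $e^{-i\pi\nu s/\theta_\alpha}$ and average over $|s|\le\theta_\alpha/2$. By (11) this isolates the partner $\alpha'=\alpha(\nu)$ of opposite parity:

$$
Z_{\alpha\alpha'}c_{\alpha'}=c_\alpha\zeta_{\alpha\nu}+\tilde O(\delta N^{-1/4})+O\Big(\int_{|s|\le\theta_\alpha/2}|Y_\alpha-c_\alpha z|\,ds\Big),\tag{17}
$$

where

$$
\zeta_{\alpha\nu}=\frac1{\theta_\alpha}\int_{-\theta_\alpha/2}^{\theta_\alpha/2}z(s)\,e^{-i\pi\nu s/\theta_\alpha}ds .
$$

Multiply (17) by $c_\alpha$ and sum over the relevant states. The first error contributes $\tilde O(\delta)$, because $\sum c_\alpha=\tilde O(N^{1/4})$. For the second, note that $\sum_\alpha|Y_\alpha-c_\alpha z|^2$ over all states is the square of the norm in (13). By the Cauchy–Schwarz inequality the contribution is at most

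$$
C\int ds\,\Big(\sum_{\theta_\alpha\ge2|s|}c_\alpha^2\Big)^{1/2}N^{-1/2}e^{u|s|/2}.
$$

In the regular case this is $O(N^{-1/2})$. In the threshold case $\theta_\alpha\ge2|s|$ means $|\xi_\alpha|\le4Ne^{-2|s|}$, so the sum is $O(N^{1/2}e^{-2|s|})$. This cancels the exponential growth and leaves an integrand $O(N^{-1/4})$ on an interval of length $O(\ln N)$. Together with (16), we obtain in both cases, uniformly for all $\tau$,

$$
2\Delta=\sum_{\alpha\text{ relevant}}\frac\pi{\theta_\alpha}P(E_\alpha)\sum_{\nu}\zeta_{\alpha\nu}\,e^{i(E_\alpha-E_{\alpha(\nu)})\tau}+\tilde O(\delta).\tag{18}
$$

We evaluate this sum first in the regular case. There $\zeta_{\alpha\nu}=z_l$, with $\nu=l$ for $u<2$ and $\nu=2l$ for $u>2$. Expanding (8) about the midpoint $y=n+(l+1)/2$ gives

$$
E_n-E_{n+l}=l\,\Omega(y/L)+\tilde O(N^{-2}),\qquad E_n-\bar E=-\omega\,(y-La_0)+\tilde O(1).
$$

Adding the two members of each doublet when $u>2$, we find

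$$
\Delta=\frac12\sum_lz_l\sum_{y\in\mathbb Z+\frac{l+1}2}\frac{e^{-(y-La_0)^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}\,e^{il\tau\Omega(y/L)}+\tilde O\Big(N^{-1/2}+\frac\tau{N^2}\Big),\tag{19}
$$

where $\sigma^2=L/(2\omega^2)$ and the inner sum is cut off at $|y-La_0|\le N^{2/3}$.

Let $0\le\tau\le N^{3/2}$. Replace $\Omega$ by its cubic Taylor polynomial, at a cost $\tilde O(\tau/N^2)$, and remove the cutoff. If the cubic term is omitted, Poisson summation in $y$ leaves Gaussian integrals. With (6), the result is

$$
\boxed{\;\Delta=\frac12\sum_{l,m\in\mathbb Z}(-1)^{m(l+1)}\,\frac{z_l\,e^{i(l\omega\tau-m\vartheta)}}{\sqrt{1+il\beta\tau}}\,\exp\!\left[-\frac{(l\tau-m\tau_R)^2}{\tau_c^2\,(1+il\beta\tau)}\right]+\mathcal R\;}\tag{20}
$$

with the principal square root and

$$
\tau_R=\frac{2\pi N}{u\,\omega^2|Q|},\qquad\tau_c=\frac{2\sqrt L}{k\omega|Q|},\qquad\beta=\frac{\omega B}{2L},\qquad\vartheta=2\pi La_0\operatorname{sgn}(2-u).\tag{21}
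$$

All the constants are given by (4) and (5). For every fixed $u\ne2$, every $\varepsilon>0$ and all large $N$, the remainder satisfies

$$
|\mathcal R|\le C_{u,\varepsilon}\left[N^{-1/2+\varepsilon}+\frac{\tau}{N^{3/2}}\,(1+\beta^2\tau^2)^{-1/4}\right],\qquad0\le\tau\le N^{3/2}.\tag{22}
$$

To complete the proof of (22) we restore the cubic term, which is present only for $l\neq0$. In the variable $x=(y-La_0)/\sigma$ it is $\lambda x^3$, with $|\lambda|\le C|l|\tau N^{-3/2}$. Write $e^{-x^2/2}(e^{i\lambda x^3}-1)=e^{-x^2/4}f(x)$. Then $\|\hat f\|_1\le C(\|f\|_2+\|f'\|_2)\le C|\lambda|$.

Each Fourier component of $f$ only shifts the linear part of the phase. It leaves a sum with weight $e^{-x^2/4}/\sigma$ and a quadratic phase. By Poisson summation, such a sum is at most $Cb^{-1/2}(1+b/\sigma)$ with $b=|1+il\beta\tau|$, whatever the linear part is. Here $b/\sigma\le C|l|$, and $z_l$ decays exponentially. Summing over $l$ gives the second term of (22).

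In the threshold case the period changes singularly across the wave packet, and a Taylor expansion of the frequency is not possible. We will show that instead

$$
\boxed{\;\Delta=\frac12\int_{|x|<\sqrt N}\frac{dx}{\sqrt{2\pi}}\,e^{-(x-\gamma)^2/2}\sum_{p\in\mathbb Z}(\operatorname{sgn}x)^p\operatorname{sech}\!\Big(\tau-p\ln\frac{8\sqrt N}{|x|}\Big)+\mathcal R\;}\tag{23}
$$

with $\mathcal R=O(N^{-1/4+\varepsilon})$ for $0\le\tau\le N^{1/4}$. Moreover, for every $A$ there is a $c>0$ such that, for $N^{1/4}\le\tau\le N^A$, we have $\mathcal R=O(N^{-c})$ and

$$
\Delta=\Delta_\infty+O(N^{-c}),\qquad\Delta_\infty=\frac\pi2\int_0^{\sqrt N}\frac{dx}{\sqrt{2\pi}}\,\frac{e^{-(x-\gamma)^2/2}}{\ln(8\sqrt N/x)}.\tag{24}
$$

Since $e^{-\theta_\alpha/2}=\tilde O(\delta)$, the integral defining $\zeta_{\alpha\nu}$ may be extended to the whole line. In (18) we can thus use $\zeta_{\alpha\nu}=(\pi/\theta_\alpha)\operatorname{sech}(\pi^2\nu/2\theta_\alpha)$.

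Let $\tau\le N^{1/4}$. By (10), the error in (11) is in fact $\tilde O(1/|\xi_\alpha|)$, and $\sum_\alpha1/|\xi_\alpha|=\tilde O(1)$. Replacing the frequencies by $\pi\nu/\theta_\alpha$ therefore costs $\tilde O(\tau N^{-1/2})$. Up to a relative error $\tilde O(\delta)$, the factor $\pi/\theta_\alpha$ is the energy interval per level, so (18) becomes a Riemann sum. Its integrand has derivative $\tilde O((1+\tau)N^{-1/2}/|\xi|)$. Passing to the integral costs $\tilde O(\delta)$, and so does restoring the omitted energies and values of $\nu$. Finally, set $x=2\xi/\sqrt N$ and use the Poisson identity

$$
\sum_{p}(\pm1)^p\operatorname{sech}(\tau-p\theta)=\frac\pi\theta\sum_{\nu\text{ even/odd}}\operatorname{sech}\Big(\frac{\pi^2\nu}{2\theta}\Big)e^{i\pi\nu\tau/\theta}.
$$

This proves (23) for these times.

Now let $N^{1/4}\le\tau\le N^A$. The terms with $\nu=0$ occur only for $\xi>0$ and couple the two members of a doublet. Their splitting is negligible, so they contribute $\Delta_\infty+\tilde O(\delta)$ to $\Delta$. In the integral (23), the terms with $\nu\ne0$ are $\tilde O(\delta+1/\tau)$, by one integration by parts over the relevant energies. It remains to show that the terms with $\nu\ne0$ are also small in the discrete sum (18). These are the terms that could produce a revival.

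Levels with $|\xi|\le N^{2/5}$ contribute $\tilde O(N^{-1/10})$. Divide the others according to parity and the sign of $\xi$, and then into blocks $M\le|\xi|\le2M$. A block has $O(M\ln N)$ levels, equally spaced in $\Phi$. Inverting (10) gives, for each $r\ge1$,

$$
\frac{d^{r+1}E}{d\Phi^{r+1}}=\frac{(-1)^{r-1}(r-1)!}{\xi^r\,\theta^{r+2}}\Big[1+O\Big(\frac1{\ln N}\Big)\Big].\tag{25}
$$

The leading term is $-\Phi^{(r+1)}/\Phi'^{\,r+2}$, and all the other terms contain an extra factor $1/\Phi'$. Up to a negligible error, the phase in (18) is $\phi=\tau[E(\Phi)-E(\Phi-\pi\nu)]$. On a block, its $r$-th derivative with respect to the level index has constant sign and is comparable to $\Lambda=\tau|\nu|M^{-r}(\ln N)^{-r-2}$.

Van der Corput's estimate [22] states that if $r\ge2$ and $\Lambda\le|\phi^{(r)}|\le C\Lambda$ on an interval of length $I\ge1$, then

$$
\Big|\sum_ne^{i\phi(n)}\Big|\le C'\Big(I\,\Lambda^{1/(2^r-2)}+I^{1-2^{2-r}}\Lambda^{-1/(2^r-2)}\Big).\tag{26}
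$$

Write $\tau=M^w$, so that $0.45\le w\le2.5A$. Choose the integer $r$ with $0.55<r-w\le1.55$. Then $2\le r\le2.5A+2$. Since $2^{2-r}\ge2/(2^r-2)$, the sum over any interval within a block is $\tilde O(M^{1-0.45/(2^r-2)})$.

The coefficients in (18) have size and total variation $\tilde O(N^{-1/2})$, and $M=\tilde O(N^{1/2})$. There are $\tilde O(1)$ blocks and values of $\nu$. Partial summation therefore bounds the total by $O(N^{-c})$, once $\varepsilon$ is small enough in terms of $A$. This completes the proof of (23) and (24).

We now discuss the results. The terms $l=\pm1$ of (20) describe a collapse in the time $T_c=\tau_c/2J$ and revivals at multiples of $T_R=\tau_R/2J$. The $m$-th revival has amplitude $z_1(1+m^2\beta^2\tau_R^2)^{-1/4}$. By (22), the error is small compared with this amplitude for all $m\ll\sqrt N$, that is, up to the scale on which the peaks merge. Equation (19) continues to hold beyond that scale, with an error that tends to zero for $\tau\le N^{2-\varepsilon}$. The higher harmonics give fractional revivals, at odd denominators such as $T_R/3$ for $u<2$, and also at $T_R/2$ for $u>2$. In the latter case they sit on the constant background $z_0/2$.

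At weak coupling (21) gives, to leading order in $1/N$,

$$
T_R=\frac{\pi N}{uJ}\Big(1-\frac{3u^4}{512}+\dots\Big),\qquad T_c=\frac{\sqrt{2N}}{uJ}\Big(1-\frac{u^2}{16}+\dots\Big),\qquad\beta\tau_R=\frac{3\pi u}4+\dots
$$

The leading terms reproduce the times and widths of [7]. The absence of a relative correction of order $u^2$ explains why their revival time is so accurate. At fixed $u$, however, the next term shifts the peak by an amount proportional to $N$, which eventually exceeds its width.

The phase is more sensitive. At $\tau=2\pi mN/u$,

$$
\omega\tau-m\vartheta=\tau\Big(1+\frac{k^2}4-\frac{k^4}{64}+\dots\Big)-\pi m(N+1).
$$

Replacing $k$ by $u/2$ loses a phase $\pi mu/4$, which does not vanish for large $N$. Stopping at second order loses $-\pi mNu^3/512$, which grows with $N$. Neither term appears in the formula of [7], in line with the mismatch reported there.

The threshold behavior is different. At $u=2$ half of the packet crosses to the other site and half returns, so the odd pulses in (23) cancel. The pulse with even $p>0$ is located near $\tau=p\ln(8\sqrt N)$. For large $p$ it takes the shape of the density of $v=-\ln|x|$, namely $\sqrt{2/\pi}\,\exp(-v-e^{-2v}/2)$, stretched by the factor $p$. Its height is then $\sqrt{\pi/2e}\,/p$, so the pulses decay algebraically. They merge at $\tau\sim\ln^2N$, and the plateau is $\Delta_\infty\simeq\pi/(2\ln N)$.

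Equation (23) is a classical average of the kind used in [14,15]. We have shown that the quantum evolution follows it for all polynomial times, with an error much smaller than the plateau. Some limit on the time is unavoidable, because the levels are simple and of definite parity, so that the infinite time average of $\Delta$ is zero.

In summary, for a condensate that starts on one site, the difference in occupation is given at large $N$ by (20) for every $u\ne2$ and by (23) at the threshold. The bounds are asymptotic: their constants were not evaluated, and no numerical comparison was made. The crossover $N^{-1/2}\ll|u-2|\ll1$ and initial states with both sites occupied were not treated. The distinction between the two cases matters when revivals are used to test coherence in experiments. Away from the threshold, (20) fixes the height and phase of a fully coherent revival. At the threshold the revival is missing even when no coherence has been lost.

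---

[1] H. F. Talbot, Philos. Mag. **9**, 401 (1836).

[2] J. H. Eberly, N. B. Narozhny, and J. J. Sanchez-Mondragon, Phys. Rev. Lett. **44**, 1323 (1980).

[3] M. Greiner, O. Mandel, T. W. Hänsch, and I. Bloch, Nature **419**, 51 (2002).

[4] G. J. Milburn, J. Corney, E. M. Wright, and D. F. Walls, Phys. Rev. A **55**, 4318 (1997).

[5] M. Albiez *et al.*, Phys. Rev. Lett. **95**, 010402 (2005); T. Zibold, E. Nicklas, C. Gross, and M. K. Oberthaler, Phys. Rev. Lett. **105**, 204101 (2010).

[6] V. M. Kenkre and D. K. Campbell, Phys. Rev. B **34**, 4959 (1986); S. Raghavan, A. Smerzi, S. Fantoni, and S. R. Shenoy, Phys. Rev. A **59**, 620 (1999).

[7] H. Veksler and S. Fishman, arXiv:1408.6492.

[8] H. Veksler and S. Fishman, New J. Phys. **17**, 053030 (2015), arXiv:1409.5115.

[9] L. Simon and W. T. Strunz, Phys. Rev. A **86**, 053625 (2012).

[10] D. Lehmann, arXiv:2205.02010.

[11] P. Schlagheck, D. Ullmo, G. M. Lando, and S. Tomsovic, arXiv:2203.17130.

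[12] M. Combescure and D. Robert, arXiv:quant-ph/0510151.

[13] O. Lablée, arXiv:1007.3660.

[14] K. Rapedius, arXiv:1112.4721.

[15] R. Mathew and E. Tiesinga, arXiv:1705.01702.

[16] *NIST Digital Library of Mathematical Functions*, Secs. 19.4 and 22.11.

[17] E. M. Graefe and H. J. Korsch, Phys. Rev. A **76**, 032116 (2007); M. Chuchem *et al.*, Phys. Rev. A **82**, 053617 (2010); F. Nissen and J. Keeling, arXiv:0912.0189.

[18] V. V. Ulyanov and O. B. Zaslavskii, Phys. Rep. **216**, 179 (1992).

[19] B. Helffer and D. Robert, Ann. Inst. H. Poincaré Phys. Théor. **41**, 291 (1984); Y. Colin de Verdière, Ann. Henri Poincaré **6**, 925 (2005).

[20] Y. Colin de Verdière and B. Parisse, Ann. Inst. H. Poincaré Phys. Théor. **61**, 347 (1994); Commun. Math. Phys. **205**, 459 (1999). See also O. Lablée, Ann. Fac. Sci. Toulouse Math. **19**, 191 (2010).

[21] I. Rodnianski and B. Schlein, Commun. Math. Phys. **291**, 31 (2009); P. Pickl, Lett. Math. Phys. **97**, 151 (2011).

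[22] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford University Press, 1986), Theorems 5.9, 5.11 and 5.13.
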